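\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\L}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{Localisation and growth rates of locally interacting birth-and-death processes on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the interacting birth-and-death processes of Shcherbakov and Volkov on an arbitrary finite connected graph. We show that the system explodes throughout the supercritical region, as conjectured by Janson, Shcherbakov and Volkov, and we describe how it explodes. For all but finitely many ratios of the two parameters we find all possible sets of exploding vertices and prove a strong law of large numbers with explicit limits. The strong law does not extend to all ratios: it fails on a graph with seven vertices. We prove a substitute, convergence to a polytope of maximisers of a quadratic form, which holds in particular for every rational ratio.
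\end{abstract}

\section{The model}\label{intro}

Fix a finite connected graph $\L$ with $n\geq 2$ vertices, and write $x\sim y$ for adjacent vertices. Shcherbakov and Volkov~\cite{SV} introduced the continuous time Markov chain (CTMC) $\xi(t)\in\Z_+^{\L}$ in which a birth at $x$ occurs at rate
$$
\exp\Big(\alpha\xi_x+\beta\sum_{y\sim x}\xi_y\Big),
$$
and a death occurs at rate $1$ at each vertex with $\xi_x>0$. The model describes adsorption and desorption of particles, or a system of interacting populations. We denote by $\zeta(t)$, $t=0,1,\dots$, its embedded discrete time chain (DTMC). A vertex $x$ {\it explodes} if $\zeta_x(t)\to\infty$.

Let $\lambda_1$ be the largest eigenvalue of the graph. Janson, Shcherbakov and Volkov~\cite{JSV} classified recurrence and transience for all graphs. For $\alpha<0$ they showed that the CTMC is positive recurrent if $\alpha+\beta\lambda_1<0$, transient and non-explosive if $\alpha+\beta\lambda_1=0$, and transient if $\alpha+\beta\lambda_1>0$. They conjectured that it always explodes in the last case.

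The way in which the chain escapes to infinity is well understood for $\alpha>0$. If $\beta<\alpha$, then exactly one vertex explodes~\cite[Theorem~2]{SV}. If $\beta\geq\alpha$, then the exploding vertices form a maximal clique and $\zeta(t)/t$ converges. This is due to Menshikov and Shcherbakov~\cite{MS}, who extended the triangle-free case~\cite[Theorem~3]{SV}; see also the survey~\cite{Sh}. Those proofs rely on the fact that a growing vertex reinforces itself. For $\alpha\leq 0<\beta$ a vertex can only be sustained by its neighbours, and to our knowledge the limit of $\zeta(t)/t$ has been found only for complete graphs and stars~\cite[Theorems~5 and~6]{SV}.

The aim of this paper is to treat arbitrary graphs in the whole region
\begin{equation}\label{super}
\beta>0,\qquad \alpha+\beta\lambda_1>0.
\end{equation}
Theorem~\ref{T1} proves the explosion conjecture. This step is short, since it is enough to weight the argument of~\cite[Lemma~2]{SV} by the Perron eigenvector. Our main results are Theorems~\ref{T2} and~\ref{T3}, which describe the growing set and its growth rates. While $\lambda_1$ decides whether the chain explodes, the {\it second} eigenvalues of induced subgraphs govern where it explodes. Theorem~\ref{T4} deals with $\alpha=0$. It is natural to expect that $\zeta(t)/t$ always converges under~(\ref{super}), and Theorem~\ref{T5} shows that this is false.

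Several ideas come from earlier work. As in~\cite{SV,MS}, we discard the deaths and turn uniform lower bounds on probabilities into almost sure statements. The monotone quantity in Lemma~\ref{Lmono} is an analogue of the one used by Monderer and Shapley~\cite{MoSh} for fictitious play. For $\alpha=0$ our quadratic form is that of Motzkin and Straus~\cite{MoSt}. The link between its local maxima, complete multipartite graphs and localisation is known from vertex-reinforced random walks~\cite{Vo,BT}.

The results are stated in Section~\ref{results}. Section~\ref{example} presents the graph behind Theorem~\ref{T5}, and Section~\ref{proofs} contains the proofs. The letters $c$ and $C$ stand for positive constants that may differ between occurrences.

\section{Results}\label{results}

We assume~(\ref{super}) throughout, and the initial state is arbitrary. For a non-empty $S\subseteq\L$ let $G_S$ be the adjacency matrix of the subgraph induced by $S$. Let $\lambda_1(S)\geq\lambda_2(S)\geq\dots$ be its eigenvalues, with $\lambda_2(S)=-\infty$ if $|S|=1$. Put
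$$
\theta=-\alpha/\beta,\qquad A=\alpha I+\beta G_\L=\beta(G_\L-\theta I),\qquad F(p)=(Ap,p).
$$
The birth rate at $x$ is $e^{(A\xi)_x}$, and $(A\xi)_x$ is called the {\it potential} of $x$. We write $|z|$ for the sum of the coordinates of a non-negative vector $z$.

Let $\Delta_S$ be the simplex of probability vectors on $\L$ that vanish outside $S$. A point $p\in\Delta_\L$ is an {\it equilibrium} if $\max_x(Ap)_x=F(p)$. Define
$$
\mu_S=\max_{\Delta_S}F,\qquad \cP_S=\{p\in\Delta_S:\ F(p)=\mu_S\}.
$$
We call $S$ {\it stable} if $\cP_S$ contains a point whose support is all of $S$. In this case $F$ is concave on $\Delta_S$ and $\cP_S$ is a convex polytope. A vertex $y\notin S$ is {\it neutral} for a stable set $S$ if $(Ap)_y=\mu_S$ for all $p\in\cP_S$.

\begin{theorem}\label{T1}
With probability $1$,
\begin{itemize}
\item[1)] CTMC $\xi(t)$ explodes, and only finitely many deaths occur;
\item[2)] all limit points of $\zeta(t)/t$ are equilibria, and there is a stable set $S$ such that $F=\mu_S$ at all of them.
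\end{itemize}
\end{theorem}

\begin{rem}
{\rm Together with~\cite[Theorem~2]{SV} and the non-explosion results of~\cite{JSV}, this completes the classification for all $\alpha,\beta\in\R$. The CTMC is explosive if and only if $\alpha>0$ or $\alpha+\beta\lambda_1>0$.}
\end{rem}

The next theorem uses the condition
\begin{equation}\label{H}
\theta\ \text{is rational,}\quad\text{or}\quad \theta\neq\lambda_2(S)\ \text{for all}\ S\subsetneq\L.
\end{equation}
For a given graph it excludes at most finitely many values of $\theta$, all of them irrational algebraic integers.

\begin{theorem}\label{T2}
Assume~(\ref{H}). With probability $1$ there is a stable set $S$ such that
\begin{itemize}
\item[1)] $\liminf\zeta_x(t)/t>0$ for $x\in S$, and $\zeta_y(t)/t\to0$ for $y\notin S$;
\item[2)] $\dist(\zeta(t)/t,\cP_S)\to0$;
\item[3)] every exploding vertex outside $S$ is neutral for $S$.
\end{itemize}
\end{theorem}

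For most values of $\theta$ the answer is explicit. Call $S$ {\it admissible} if
\begin{gather}
\lambda_2(S)<\theta<\lambda_1(S),\qquad h^S:=(G_S-\theta I)^{-1}\mathbf 1\ \text{has positive coordinates},\nonumber\\
\sum_{x\in S:\,x\sim y}h^S_x\leq1\quad\text{for all } y\notin S.\label{adm}
\end{gather}
Call it {\it strictly admissible} if, in addition, all the inequalities~(\ref{adm}) are strict. Put $p^S=h^S/|h^S|\in\Delta_S$.

\begin{theorem}\label{T3}
\mbox{}
\begin{itemize}
\item[1)] If $\theta\neq\lambda_2(S)$ for all $S\subseteq\L$, then with probability $1$ there is an admissible set $S$ such that $\zeta(t)/t\to p^S$.
\item[2)] If $S$ is strictly admissible, then the event $\{\zeta(t)/t\to p^S\}$ has positive probability. Almost surely on this event the set of exploding vertices is exactly $S$, and
$$
\zeta(t)=t\,p^S+O\big(\sqrt{\log t}\,\big).
$$
\item[3)] Given $\L$, for all but finitely many $\theta$ the assumption of Part~1) holds and every admissible set is strictly admissible.
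\end{itemize}
\end{theorem}

Here are three examples.
\begin{itemize}
\item[a)] {\it Graphs of constant degree $\nu$.} If $\lambda_2(\L)<\theta<\nu$, then $F$ is strictly concave on $\Delta_\L$ and the uniform vector is the only equilibrium. By Theorem~\ref{T1} and Part~2) of Theorem~\ref{T3}, $\zeta_x(t)=t/n+O(\sqrt{\log t})$ for all $x$. If $\theta<\lambda_2(\L)$ and~(\ref{H}) holds, then $\L$ is not stable, so some component is $o(t)$. Thus there is a second phase transition at $\theta=\lambda_2(\L)$.
\item[b)] {\it Cycles.} Let $k\geq2$, $n\geq k+2$ and
$2\cos\frac{2\pi}{k+1}<\theta<2\cos\frac{2\pi}{k+2}$. Then exactly $k$ consecutive vertices explode. Indeed, all second eigenvalues of induced subgraphs have the form $2\cos(2\pi/m)$ with integer $m$, so Part~1) applies. Admissible sets are connected, and the whole cycle is not admissible. Write $\theta=2\cos\phi$. For a path with $l$ vertices the eigenvalue condition is $\pi<(l+1)\phi<2\pi$. Then $h^S$ is positive and equals $\frac12-\frac12\cot\frac\phi2\tan\frac{(l+1)\phi}2$ at the ends, so~(\ref{adm}) selects $l=k$ and is strict.
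\item[c)] {\it Stars.} For a star with $m$ leaves and $0<\theta<\sqrt m$, only $\L$ is admissible. The central vertex has frequency $(m+\theta)/(2m+(m+1)\theta)$, which is the value obtained in the proof of~\cite[Theorem~6]{SV}.
\end{itemize}

The value $\theta=0$ violates the assumption of Part~1) of Theorem~\ref{T3} on every graph that is not complete. The strong law holds nevertheless.

\begin{theorem}\label{T4}
If $\alpha=0$, then with probability $1$ the vector $\zeta(t)/t$ converges. The support of the limit induces a complete multipartite graph with at least two parts, and all the parts have equal mass.
\end{theorem}

In general, however, the polytope in Theorem~\ref{T2} cannot be replaced by a point.

\begin{theorem}\label{T5}
Let $\L$ be the graph of Section~\ref{example} and let $\alpha=-\beta<0$. Then with positive probability $\zeta(t)/t$ does not converge.
\end{theorem}

\begin{rem}
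{\rm Two questions remain open. We do not know whether Theorem~\ref{T2} holds when~(\ref{H}) fails; the condition is used only in Part~3) of Lemma~\ref{Lblock}. Also, at the finitely many values of $\theta$ for which neutral vertices exist, we do not determine in general which of them explode.}
\end{rem}

\section{A graph with seven vertices}\label{example}

Let $\alpha=-\beta$, and let $\L=\{1,\dots,7\}$ have the edges
$$
12,\ 34,\ 15,\ 25,\ 35,\ 45,\ 16,\ 36,\ 17.
$$
The set $S=\{1,\dots,5\}$ consists of two triangles with a common vertex. Put $V=S\cup\{6\}$. We record three computations.

1) For $r\in\Delta_V$ we have $F(r)=\beta(1-\sum_i d_i^2)$, where
$$
d=(r_1+r_4,\ r_1+r_3,\ r_2+r_3,\ r_2+r_4+r_6,\ r_5+r_6,\ r_5).
$$
Since $\sum_i d_i=2$, the maximum of $F$ on $\Delta_V$ is $\beta/3$. It is attained exactly on the segment
$$
\cP_S=\big\{(s,s,\tfrac13-s,\tfrac13-s,\tfrac13,0,0):\ 0\leq s\leq\tfrac13\big\}.
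$$
So $S$ is stable. On this segment $(Ap)_6=\beta/3$ and $(Ap)_7=\beta s$. In particular, vertex $6$ is neutral.

2) The potentials $U=A\xi$ satisfy
\begin{equation}\label{U6}
4U_6=2U_2-U_3+U_4+2U_5-3\beta\xi_6.
\end{equation}

3) Suppress the deaths and freeze $\xi_6$ and $\xi_7$. The order of the births at $1,2,3,4$ is unchanged if their rates are divided by the common factor $e^{\beta\xi_5}$. The pairs $\{1,2\}$ and $\{3,4\}$ then evolve independently in continuous time. For the first pair put $k=\xi_6+\xi_7$ and $v=\xi_2-\xi_1+k/2$. The variable $v$ jumps by $\pm1$ at rate $e^{\beta k/2\mp\beta v}$, so it is positive recurrent with reversible measure $e^{-\beta v^2}$ on $\Z+k/2$. Its long run number of jumps per unit time is
$$
2e^{\beta k/2+\beta/4}\,\frac{\Theta((k+1)/2)}{\Theta(k/2)},\qquad\text{where}\quad\Theta(z)=\sum_{v\in\Z+z}e^{-\beta v^2}.
$$
The same holds for the second pair with $k=\xi_6$. Poisson summation gives $\Theta(z)=\sqrt{\pi/\beta}\,\sum_{l\in\Z}e^{-\pi^2l^2/\beta}\cos(2\pi lz)$, so $\kappa:=\Theta(0)/\Theta(1/2)>1$. Therefore, if $\xi_7$ is odd, then almost surely
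\begin{equation}\label{ratio}
\frac{\xi_1+\xi_2}{\xi_3+\xi_4}\ \longrightarrow\
\begin{cases}
e^{\beta\xi_7/2}\kappa^{2},&\xi_6\ \text{even},\\
e^{\beta\xi_7/2}\kappa^{-2},&\xi_6\ \text{odd}.
\end{cases}
\end{equation}

These facts explain Theorem~\ref{T5}. Vertex $7$ may stop growing at an odd value. By~(\ref{U6}), the $j$-th birth at vertex $6$ then takes about $e^{3\beta j/4}$ steps, which is comparable with the whole past. By~(\ref{ratio}), each such birth changes the direction of growth. We make this rigorous in Section~\ref{proofT5}.

\section{Proofs}\label{proofs}

\subsection{The growth process}\label{growth}

In this subsection $A$ is any real symmetric matrix indexed by $\L$. Put $a=1+\max|A_{xy}|$ and $\gamma=2\log n$.

Given $u\in\R^\L$ and a non-empty $V\subseteq\L$, the {\it $V$-process} is defined as follows. Let $Z(0)=0$ and $U(t)=u+AZ(t)$. At time $t$ a vertex $x_t\in V$ is picked with probability proportional to $e^{U_x(t)}$, and $Z_{x_t}$ increases by $1$. The $\L$-process is called the {\it growth process}, as in~\cite{MS}. We write $\cF_t$ for the history up to time $t$. The law of $Z$ does not change if a constant is added to all coordinates of $u$. Nor does it change if $A$ is {\it lowered} by a constant, that is, if the constant is subtracted from all entries of $A$. Both operations preserve differences of potentials.

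Define
\begin{align*}
M(t)&=\max_{x\in V}U_x(t),& g(t)&=M(t)-U_{x_t}(t),\\
w(t)&=\tfrac12(AZ(t),Z(t))+(u,Z(t)),& D(t)&=\sum_{x\in V}Z_x(t)\big(M(t)-U_x(t)\big).
\end{align*}
By the symmetry of $A$ we have $w(t+1)-w(t)=M(t)-g(t)+A_{x_tx_t}/2$. Hence
\begin{equation}\label{wM}
\Big|w(t)-w(t_0)-\sum_{t_0\leq s<t}M(s)\Big|\leq\sum_{t_0\leq s<t}g(s)+a(t-t_0).
\end{equation}
Directly from the definitions,
\begin{equation}\label{wD}
2w(t)=tM(t)-D(t)+(u,Z(t)).
\end{equation}
A vertex $x$ is picked with probability at most $e^{U_x(t)-M(t)}$, so $\E(e^{g(t)/2}\mid\cF_t)\leq n$. The maximal inequality for positive supermartingales gives
\begin{equation}\label{g}
\P\Big(\sum_{s<t}g(s)\leq\gamma t+2r\ \text{ for all }t\Big)\geq1-e^{-r},\qquad r>0.
\end{equation}

We use three standard facts; for the first two see~\cite{Wi}.
\begin{itemize}
\item[(F1)] (L\'evy's $0$--$1$ law.) An event $B\in\cF_\infty$ occurs almost surely on the set where $\limsup_t\P(B\mid\cF_t)>0$.
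\item[(F2)] (Conditional Borel--Cantelli lemma.) Put $\Sigma_x(t)=\sum_{s<t}\P(x_s=x\mid\cF_s)$. Almost surely, $Z_x$ is bounded if $\Sigma_x$ is bounded, and $Z_x(t)/\Sigma_x(t)\to1$ otherwise.
\item[(F3)] If $V\subset V'$, then the $V'$-process can be coupled to follow the $V$-process until it first picks a vertex outside $V$. Given the path of the $V$-process, the probability of leaving it at step $t$, if this has not happened before, is less than $1$ and at most $\sum_{y\in V'\setminus V}e^{U_y(t)-M(t)}$. If these bounds are summable, then with positive probability the two processes agree forever.
\end{itemize}

\begin{lemma}\label{Lmono}
The growth process has the following properties.
\begin{itemize}
\item[1)] Almost surely the limit $\mu=\lim F(Z(t)/t)$ exists, all limit points of $Z(t)/t$ are equilibria, $M(t)/t\to\mu$, and
$\sum_{s<t}M(s)\leq\mu t^2/2+O(t)$.
\item[2)] There is $C_1=C_1(A)$ such that, for all $u$ and $t_0\geq1$, we have $\P(\mu>0\mid\cF_{t_0})\geq1/2$ on the event $\{w(t_0)\geq(\max_xu_x+C_1)t_0\}$.
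\end{itemize}
\end{lemma}
{\it Proof of Lemma~\ref{Lmono}.}
We may assume that $\max_xu_x=0$. Fix $t_0\geq1$ and $r>0$. Put $b=\gamma+2r+a$ and $m(t)=w(t_0)+\sum_{t_0\leq s<t}M(s)$. By~(\ref{wM}) and~(\ref{g}), given $\cF_{t_0}$, with probability at least $1-e^{-r}$ we have $|w(t)-m(t)|\leq bt$ for all $t\geq t_0$. On this event~(\ref{wD}) gives $tM(t)-2m(t)\geq D(t)-2bt$. Therefore
$$
\varphi(t):=\frac{m(t)}{t(t+1)}-\frac{2b}{t+1}
\qquad\text{satisfies}\qquad
\varphi(t+1)-\varphi(t)\geq\frac{D(t)}{t(t+1)(t+2)}\geq0.
$$
Since $|M(t)|\leq at$, the sequence $\varphi$ is bounded. Call its limit $\mu/2$. Then $F(Z(t)/t)=2w(t)/t^2+O(1/t)\to\mu$, and
\begin{equation}\label{mbound}
m(t)\leq\mu\,t(t+1)/2+2bt,\qquad t\geq t_0.
\end{equation}
Moreover, $\sum_tD(t)/t^3<\infty$. As $D(t+1)-D(t)=O(t)$, this forces $D(t)=o(t^2)$. For $p=Z(t)/t$ we have
$$
D(t)/t^2=\max_x(Ap)_x-F(p)+O(1/t).
$$
So the limit points are equilibria and $M(t)/t\to\mu$. Letting $r\to\infty$ proves Part~1). For Part~2) take $r=1$ and $C_1=2b+1$, and apply~(\ref{mbound}) at $t=t_0$. \done

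The {\it depth} of a set $S$ at time $t$ is $\max_{x\in\L}U_x(t)-\min_{x\in S}U_x(t)$. A non-empty set is {\it persistent} if its depth does not tend to infinity. Non-empty subsets of a persistent set are persistent.

\begin{lemma}\label{Lpers}
For the growth process, $\mu=\max\{\mu_S:\ S\text{ is persistent}\}$ almost surely. In particular, some persistent stable set $S$ has $\mu_S=\mu$.
\end{lemma}
{\it Proof of Lemma~\ref{Lpers}.}
Fix $S$, an integer $R$ and a rational number smaller than $\mu_S$. Lower $A$ by this number, so that $\mu_S>0$. Suppose that $S$ has depth at most $R$ at time $0$. Take $p\in\cP_S$ and a path with picks in $S$ such that $Z(t_0)=t_0p+O(1)$. Along it
$$
w(t_0)\geq\mu_St_0^2/2+(\max_xu_x-R-C)t_0.
$$
If $t_0=t_0(R)$ is large, then Part~2) of Lemma~\ref{Lmono} applies. The probability of the path is bounded below uniformly in $u$, and hence so is $\P(\mu>0)$. By the Markov property and (F1), $\mu>0$ almost surely on the event that $S$ has depth at most $R$ infinitely often. It follows that $\mu\geq\mu_S$ for every persistent $S$.

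Conversely, let $\mu^*$ be the maximum in the statement. Fix integers $T$ and $R$. For all large $t$ the set $\{x:\ U_x(t)\geq M(t)-R-2aT\}$ is persistent, because there are finitely many subsets of $\L$. If $g(s)\leq R$ for $t\leq s<t+T$, then all picks in this window belong to that set. Applying~(\ref{wM}) to the process restarted at $t$ gives
$$
\sum_{t\leq s<t+T}\big(M(s)-M(t)\big)\leq\mu^*T^2/2+\sum_{t\leq s<t+T}g(s)+aT.
$$
For any other $t$ the same inequality holds with $2aT^2$ added on the right. By~(\ref{g}), these other $t$ have upper density at most $T\gamma/R$. Averaging over $t$ and using $M(t)/t\to\mu$, we get
$$
\mu\,T(T-1)/2\leq\mu^*T^2/2+(\gamma+a)T+2a\gamma T^3/R.
$$
Let $R\to\infty$ and then $T\to\infty$ to obtain $\mu\leq\mu^*$. For the last assertion, pass to the support of a maximiser. \done

\subsection{Proof of Theorem~\ref{T1}}

Let $v$ be the Perron eigenvector of $G_\L$, with $|v|=1$. Its coordinates are positive, so for all $\xi\in\R_+^\L$
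\begin{equation}\label{perron}
\max_x(A\xi)_x\geq(v,A\xi)=(\alpha+\beta\lambda_1)(v,\xi)\geq c|\xi|.
\end{equation}
Hence a step of the DTMC from $\zeta$ is a death with probability $d(\zeta)\leq ne^{-c|\zeta|}$. Starting from a state with $|\zeta|=k$, the probability that a death ever occurs is at most $\sum_{j\geq k}ne^{-cj}$. By irreducibility the chain reaches every sufficiently high level $k$. So almost surely there are finitely many deaths, and $|\zeta(t)|=t+O(1)$. By~(\ref{perron}) the mean holding times along the path are summable, which proves Part~1).

On paths without deaths, the law of the DTMC has density $\prod_t(1-d(\zeta(t)))>0$ with respect to the law of $\zeta(0)+Z(t)$, where $Z$ is the growth process with $u=A\zeta(0)$. The same holds for paths without deaths after any fixed time. Consequently, almost sure asymptotic properties of the growth process pass to the DTMC, and so do events of positive probability. {\it It therefore suffices to prove all remaining statements for the growth process.} In particular, Part~2) follows from Lemmas~\ref{Lmono} and~\ref{Lpers}. \done

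Note that by~(\ref{perron}) the function $F$ is positive at every equilibrium. Thus $\mu>0$.

\subsection{Proof of Theorem~\ref{T2}}\label{proofT2}

For a stable set $S$ with $\mu_S>0$, let $E_S$ be the event that $\mu=\mu_S$ and that $S$ is maximal, under inclusion, among the persistent stable sets $S'$ with $\mu_{S'}=\mu$. By Lemma~\ref{Lpers}, almost surely one of these events occurs. We fix $S$ and prove the theorem on $E_S$.

\paragraph{Geometry of a stable set.}
Fix $q\in\cP_S$ with support $S$, and put $q_*=\min_{x\in S}q_x$. Since $q$ is an interior maximiser, $(Aq)_x=\mu_S$ on $S$, and $(Ak,k)\leq0$ for all $k\in\R^S$ with zero sum. As $F(q)>0$, it follows that
\begin{equation}\label{interlace}
\lambda_2(S)\leq\theta<\lambda_1(S),\qquad
\cP_S=\{p\in\Delta_S:\ (Ap)_x\ \text{is the same for all }x\in S\}.
\end{equation}
The common value is $\mu_S$. The difference of two points of $\cP_S$ lies in the kernel of $G_S-\theta I$. So if $\cP_S$ is not a single point, then $\theta=\lambda_2(S)$.

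{\it For the rest of this subsection we lower $A$ by $\mu_S$.} The symbols $F$, $\mu$, $\mu_{S'}$, $a$ and $C_1$ refer to the lowered matrix. Its restriction to $S$ is negative semidefinite, with kernel $\cK\subseteq\R^S$ spanned by $\cP_S=\cK\cap\Delta_S$. On $E_S$ we have $\mu=0$.

Let $V$ consist of $S$ and its neutral vertices, so that $(Ap)_x=0$ for $x\in V$ and $p\in\cP_S$. Split $N=\L\setminus V$ into
$$
N^+=\{y:\ (Ap)_y>0\text{ for some }p\in\cP_S\},\qquad N^-=N\setminus N^+.
$$
The point $q$ lies in the relative interior of $\cP_S$, so $(Aq)_y<0$ for $y\in N^-$.

Call a set $S'\supsetneq S$ {\it forbidden} if $\mu_{S'}>0$, or if $S'$ is stable and $\mu_{S'}=0$. On $E_S$ no forbidden set is persistent. The set $S\cup\{y\}$ is forbidden for every $y\in N^+$, because $F$ increases from a suitable $p\in\cP_S$ in the direction of $y$. We also have the following property.
\begin{itemize}
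\item[$(*)$] If $S\subseteq S'\subseteq V$ and $S'$ contains no forbidden set, then $F\leq0$ on $\Delta_{S'}$, with equality only on $\cP_S$.
\end{itemize}
The inequality is clear. If $r\in\Delta_{S'}$ and $F(r)=0$, then $F((q+r)/2)=0$, since $(Aq,r)=0$. So $S\cup\supp r$ is stable with maximum $0$, and it must equal $S$.

The core of the proof is the following statement.

\begin{lemma}\label{Lmain}
Almost surely on $E_S$, vertices of $N$ are picked only finitely often.
\end{lemma}

The difficulty is that a vertex of $N^+$ might stay at a large depth for so long that it is eventually picked, without ever making a forbidden set shallow. We exclude this by cutting the $V$-process into blocks and bounding the number of blocks spent at each depth.

\paragraph{Blocks of the $V$-process.}
Fix $R>0$ and let
$$
\cU=\{u\in\R^\L:\ (u,q)=0,\ \ (u,p)\leq R\text{ for all }p\in\cP_S\}.
$$
The potentials of the $V$-process started in $\cU$ stay in $\cU$. In particular, with $M(t)=\max_{x\in V}U_x(t)$,
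\begin{equation}\label{Mpos}
M(t)\geq0,\qquad U_x(t)\geq-M(t)/q_*\quad\text{for }x\in S.
\end{equation}
Put
$$
R_0=R+a(n+2),\qquad R_1=4(R_0+C_1+a+\gamma+1),\qquad b=2\gamma+2.
$$
Let $L$ be a large number, to be chosen last. Call $u\in\cU$ {\it good} if $\max_Vu\leq R_0$. Call it {\it marked} if $\max_Vu\leq R_1$ and the set $\{x\in V:\ u_x\geq-L\}$ contains a forbidden set. The constants in the next three lemmas may depend on $A$, $S$ and $R$, but not on $L$ or on the starting point.

\begin{lemma}\label{Ldet}
For every $\delta>0$ there is $t_\delta$ with the following property. Let $t\geq t_\delta$ and $L\geq(a+b)t+R_1/q_*$, and let $u\in\cU$ be unmarked, with $\max_Vu\leq R_1$. Then every path of the $V$-process with $\sum_{s<t}g(s)\leq bt$ satisfies
$$
\dist(Z(t)/t,\cP_S)\leq\delta.
$$
Moreover, there is $T_0$ such that, for $L\geq(a+b)T_0+R_1/q_*$ and any such $u$, a path with $g\equiv0$ visits a good state before time $T_0$.
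\end{lemma}
{\it Proof of Lemma~\ref{Ldet}.}
By~(\ref{Mpos}), the set $S'=\{x\in V:\ u_x\geq-L\}$ contains $S$. It also contains every vertex picked before time $t$, since such a vertex has potential at least $-bt$ when it is picked. By~(\ref{wM}),
$$
0\leq\sum_{s<t}M(s)\leq\frac{t^2}2F(Z(t)/t)+(u,Z(t))+\sum_{s<t}g(s)+at.
$$
Hence $F(Z(t)/t)\geq-2(R_1+a+b)/t$. The first claim follows from $(*)$ and compactness.

The coordinates of $u$ are bounded on $S$ and bounded above on $V$. So if $\delta$ is small enough, the first claim gives $(u,Z(t))\leq(R+1)t$. Take $T_0=t_\delta$ for this $\delta$. If $g\equiv0$, the displayed inequality and $(*)$ give $\sum_{s<T_0}M(s)\leq(R+1+a)T_0\leq R_0T_0$. \done

Let $T\geq T_0$ be an integer and let $L\geq L_0:=2(a+b)T+R_1/q_*$. A {\it block} is a piece of the $V$-process started from a good unmarked state, with time, $Z$ and $w$ counted from its start. Its length $\ell$ is the first time $t\geq1$ at which one of the following holds:
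\begin{itemize}
\item[(B1)] $w(t)\geq(R_0+C_1)t$;
\item[(B2)] $t\geq T$ and $U(t)$ is marked;
\item[(B3)] $t\geq T$ and $U(t)$ is good.
\end{itemize}
The block is {\it interrupted} if (B1) or (B2) holds at time $\ell$, and {\it completed} otherwise. The law of its picks depends only on the initial potentials on $V$. For $y\in N^\pm$ define the increment $\eta_y=U_y(\ell)-U_y(0)$ if the block is completed, and $\eta_y=\pm T$ if it is interrupted.

\begin{lemma}\label{Lblock}
The integer $T$ can be chosen so that the following holds for all $L\geq L_0$ and all starting states.
\begin{itemize}
\item[1)] $\P(\ell>t)\leq Ce^{-ct}$ for all $t$.
\item[2)] $\E\eta_y\leq-1$ for $y\in N^-$.
\item[3)] Each $y\in N^+$ is of one of two kinds, independently of the starting state:
\begin{itemize}
\item[i)] $\E\eta_y\geq1$;
\item[ii)] there are constants $d_1<d_2$ and $\eps>0$ such that, for $i=1,2$, with probability at least $\eps$ the block is completed, $\eta_y=d_i$, and $U(\ell)=U(0)$ on $V$.
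\end{itemize}
\end{itemize}
\end{lemma}
{\it Proof of Lemma~\ref{Lblock}.}
By~(\ref{g}), the event $\Omega_t=\{\sum_{s<t}g(s)\leq(\gamma+1)t\}$ has probability at least $1-e^{-t/2}$. If $\Omega_t$ occurs and (B1) fails at time $t$, then~(\ref{wM}) gives $\sum_{s<t}M(s)\leq R_1t/4$. In that case
\begin{equation}\label{quarter}
\#\{s<t:\ M(s)>R_1\}\leq t/4.
\end{equation}

Let $t\geq T$. On $\Omega_{2t}\cap\{\ell>2t\}$ there are at least $t/2$ times in $[t,2t)$ at which $M\leq R_1$ and the state is unmarked. From each such time the process makes $T_0$ steps with $g=0$ with probability at least $n^{-T_0}$. By Lemma~\ref{Ldet} this ends the block. Using only times that are at least $T_0$ apart, we get
$$
\P(\ell>2t)\leq e^{-t}+(1-n^{-T_0})^{t/(2T_0)-1},\qquad t\geq T.
$$
This proves Part~1). It also shows that $\E\ell^2=O(T^2)$ and $\P(\ell>2T)\to0$ as $T\to\infty$, uniformly in $L\geq L_0$ and in the starting state.

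Whenever $M\leq R_1$, each $x\in S$ is picked with probability at least $n^{-1}e^{-R_1-R_1/q_*}$. Apply~(\ref{quarter}) with $t=T$ and compare with Bernoulli trials. We find $c_0>0$, independent of $T$, such that outside an event of probability $o(1)$ a completed block satisfies
$$
T\leq\ell\leq2T,\qquad\sum_{s<\ell}g(s)\leq b\ell,\qquad Z_x(\ell)\geq2c_0\ell\quad\text{for all }x\in S.
$$
Fix a small $\delta<c_0$ and let $T\geq t_\delta$. By Lemma~\ref{Ldet}, $Z(\ell)/\ell$ is then within $\delta$ of some $p\in\cP_S$ with $p_x\geq c_0$ on $S$. The vector $p-c_0q$ is a non-negative multiple of a point of $\cP_S$. Hence $(Ap)_y\leq c_0(Aq)_y<0$ for $y\in N^-$. If $\delta$ is small enough, it follows that $\eta_y\leq-c_1T$ outside the exceptional event, with $c_1\in(0,1)$ independent of $T$. Since $|\eta_y|\leq a\ell+T$, the exceptional event contributes $o(T)$ to $\E\eta_y$. This proves Part~2) for large $T$.

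Let $y\in N^+$. If $(Ap)_y$ is constant on $\cP_S$, then the constant is positive, and the same argument gives i). Otherwise $\cP_S$ is not a point, so $\theta=\lambda_2(S)$. Since $S\neq\L$, condition~(\ref{H}) shows that $\theta$ is rational. By~(\ref{interlace}) the extreme points of $\cP_S$ are rational, and we take $T$ divisible by all their denominators. Choose extreme points $p^1,p^2$ with $(Ap^1)_y<(Ap^2)_y$. A path with picks in $S$ and $Z(T)=Tp^i$ has $U(T)=U(0)$ on $V$. Along it $w(t)\leq(u,Z(t))\leq R_0t$, so it is a completed block. By~(\ref{Mpos}) its probability is bounded below. This gives ii) with $d_i=T(Ap^i)_y$. \done

Fix such a $T$. Run the $V$-process in consecutive blocks numbered $0,1,\dots$, and let $J\leq\infty$ be the number of the first interrupted block. For $y\in N$ and $j\leq J+1$, let $Y^y_j$ be $u_y$ plus the sum of the increments $\eta_y$ of the first $j$ blocks. For $j\leq J$ this is the potential of $y$ at the start of block $j$.

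\begin{lemma}\label{Lhover}
Let $y\in N^+$ and $\sigma_y=\min\{j:\ j>J\text{ or }Y^y_j\geq-L\}$. Then for all integers $K\geq1$
$$
\E\,\#\{j<\sigma_y:\ Y^y_j\geq-L-K\}\leq CK^3.
$$
\end{lemma}
{\it Proof of Lemma~\ref{Lhover}.}
Write $Y_j=Y^y_j+L$ and $\sigma=\sigma_y$. Let $\mathcal G_j$ be the history of the first $j$ blocks. The increments of $Y$ have uniformly exponential tails.

In case i) choose $h$ such that $\E\min(\eta_y,h)\geq1/2$. Start at the first $j<\sigma$ with $Y_j\geq-K$. From then up to time $\sigma$, the sum of the truncated increments never exceeds $K+h$. By optional stopping the expected remaining number of blocks is at most $2(K+h)$.

In case ii) we split off a Bernoulli part, a classical device. Independently of the past, each block is declared a {\it loop} with probability $2\eps$. A loop is completed, leaves the potentials on $V$ unchanged, and has increment $d_1$ or $d_2$ according to a fair coin. The other blocks are drawn from the remaining part of the law. The coins affect neither $J$ nor the potentials on $V$ at the starts of blocks.

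Let $K$ be large, and put $m=K^3$ and $k=\lceil K/(d_2-d_1)\rceil$. Fix $j$ and work on $\{j<\sigma\}$. Condition on $\mathcal G_j$ and on the outcomes of the next $m$ blocks apart from their coins. If $j+m\leq J$, then $Y_{j+m}$ is a known quantity plus $(d_2-d_1)B$. Here $B$ is binomial with parameters $\nu$ and $1/2$, and $\nu$ is the number of loops. If $\nu\geq\eps m$, then $\nu\geq k^2$, and for $0\leq i\leq\nu/2+\nu/k$
$$
\frac{\P(B=i)}{\P(B=i+k)}=\prod_{l=1}^k\frac{i+l}{\nu-i-l+1}\leq\Big(\frac{1+4/k}{1-4/k}\Big)^k\leq C.
$$
By Hoeffding's inequality, the event that $j+m\leq J$ and either $\nu<\eps m$ or $B>\nu/2+\nu/k$ has probability at most $e^{-cK}$ given $\mathcal G_j$. Increasing $B$ by $k$ increases $Y_{j+m}$ by at least $K$. Therefore
$$
\P(j+m\leq J,\ Y_{j+m}\geq-K\mid\mathcal G_j)\leq C\,\P(\sigma\leq j+m\mid\mathcal G_j)+e^{-cK}.
$$
By the exponential Chebyshev inequality, the left side is also at most $e^{c(Y_j+K)+Cm}$. We use the first bound when $Y_j\geq-K^4$ and the second otherwise.

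Fix a finite horizon $j_0$, and let $H(K)=\E\,\#\{j<\min(\sigma,j_0):\ Y_j\geq-K\}$. Sum the bounds over $j<\min(\sigma,j_0)$. Since $\sum_j\P(j<\sigma\leq j+m)\leq m$, we obtain
$$
H(K)\leq CK^3+e^{-cK}H(K^4)+\sum_{i\geq K^4}e^{c(K-i)+CK^3}H(i+1).
$$
The number $\Gamma=\sup_KH(K)/K^3$ is finite because $H\leq j_0$. There is $K_0$, independent of $j_0$, such that for $K\geq K_0$ the last two terms add up to at most $\Gamma/2$. As $H$ is non-decreasing, $\Gamma\leq CK_0^3+\Gamma/2$. Hence $\Gamma\leq2CK_0^3$, and we let $j_0\to\infty$. \done

\noindent{\it Proof of Lemma~\ref{Lmain}.}
We show that for every $R$ there are $R^*$ and $\eps_0>0$ with the following property. If $S$ has depth at most $R$ at time $0$, then with probability at least $\eps_0$ the growth process satisfies one of:
\begin{itemize}
\item[(a)] vertices of $N$ are picked finitely often;
\item[(b)] $\mu>0$;
\item[(c)] at some time a forbidden set has depth at most $R^*$.
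\end{itemize}
This suffices. Indeed, suppose that $S$ has depth at most $R$ infinitely often. By (F1), for every $s$, almost surely (a) or (b) holds or (c) occurs after time $s$. On $E_S$ we have $\mu=0$ and no forbidden set is persistent, so (a) holds.

Add a constant to $u$ so that $(u,q)=0$. Then $\max_\L u\leq R$ and $u\in\cU$. Given $L$, choose $t_1$ such that $R+an+t_1(Aq)_y<-L$ for all $y\in N^-$, and put $R^*=R_1+at_1+L$. With probability bounded below, the first $t_1$ picks lie in $S$ and $|Z_x(t_1)-t_1q_x|\leq1$ for all $x$. Then $U(t_1)$ is good and all potentials on $N^-$ are below $-L$. If $U(t_1)$ is marked, or if $U_y(t_1)\geq-L$ for some $y\in N^+$, then (c) holds. So we may restart from a good unmarked state in which all potentials on $N$ are below $-L$.

Run the $V$-process in blocks, coupled with the growth process as in (F3). Let $\tau$ be the end of the first block that is interrupted, or is completed with $U_y\geq-L$ for some $y\in N^+$. Say that a block {\it fails} if the two processes separate during it, or if some potential on $N$ is positive during it, endpoints included.

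If $Y^y_j<0$, then $U_y\leq Y^y_j/2$ during the first $|Y^y_j|/(2a)$ steps of block $j$. By~(\ref{Mpos}), (F3) and Part~1) of Lemma~\ref{Lblock}, the conditional probability that block $j$ fails is therefore at most $C\sum_{y\in N}e^{cY^y_j}$. We may take $c$ so small that $\E e^{c\eta_y}\leq1-c/2$ for $y\in N^-$, by Parts~1) and~2) of that lemma. Then
$$
\E\sum_{j\leq J}e^{cY^y_j}\leq Ce^{-cL},\qquad y\in N^-.
$$
By Lemma~\ref{Lhover},
$$
\E\sum_{j<\sigma_y}e^{cY^y_j}\leq C\sum_{K\geq1}K^3e^{-c(L+K-1)}\leq Ce^{-cL},\qquad y\in N^+.
$$
These constants do not depend on $L$. Choose $L$ so large that, with probability at least $1/2$, no block started before $\tau$ fails.

Consider this event. If $\tau=\infty$, then (a) holds. If the last block ends by (B1), then all potentials on $\L$ were at most $R_0$ at its start. By Part~2) of Lemma~\ref{Lmono}, (b) then has conditional probability at least $1/2$. In the remaining cases all potentials at time $\tau$ are at most $R_1$, and those on some forbidden set are at least $-L$. So (c) holds. \done

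\paragraph{End of the proof of Theorem~\ref{T2}.}
We work on $E_S$, and $M(t)$ is again the maximum over $\L$. Part~3) is Lemma~\ref{Lmain}. It implies that $(U(t),q)$ is eventually constant. Subtract this constant from all potentials, so that~(\ref{Mpos}) holds for large $t$. In what follows the constants are random.

By Lemma~\ref{Lmono}, $\sum_{s<t}M(s)\leq Ct$. So for large $t$ at least half of the times $s\in[t,2t)$ have $M(s)\leq C'$. At these times $S$ has bounded depth, and (F2) gives $\liminf Z_x(t)/t>0$ for $x\in S$.

By~(\ref{wM}),~(\ref{g}) and~(\ref{Mpos}) we have $w(t)\geq-Ct$. Then~(\ref{wD}) gives $D(t)\leq tM(t)+Ct$. Let $Z(t_k)/t_k\to r$, and choose $s_k\in[t_k,2t_k)$ with $M(s_k)\leq C'$. For $x\in\supp r$ and large $k$,
$$
\tfrac12r_xt_k\big(M(s_k)-U_x(s_k)\big)\leq D(s_k)\leq Ct_k.
$$
Thus $S\cup\supp r$ is persistent, and so it contains no forbidden set. It is a subset of $V$, and $F(r)=\mu=0$. By $(*)$ we get $r\in\cP_S$. This proves Part~2) and the rest of Part~1). \done

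\subsection{Proof of Theorem~\ref{T3}}

\begin{lemma}\label{Lgauss}
Let $S$ be stable, let $\cK$ be the linear span of $\cP_S$, and let $R>0$. There are $c$ and $C$ such that, whenever $\max_Su-\min_Su\leq R$, the $S$-process satisfies
$$
\sup_t\E\exp\big(c\,\dist(Z(t),\cK)^2\big)\leq C.
$$
In particular, $\dist(Z(t),\cK)=O(\sqrt{\log t})$ almost surely.
\end{lemma}
{\it Proof of Lemma~\ref{Lgauss}.}
As in Section~\ref{proofT2}, lower $A$ by $\mu_S$ and arrange that $(u,q)=0$. Put $r(t)=\sqrt{-(AZ(t),Z(t))}$. Both $r(t)$ and $\max_S|(AZ(t))_x|$ are comparable to $\dist(Z(t),\cK)$. Since $(AZ(t),q)=0$, we have $M(t)\geq cr(t)-R$. Hence
\begin{align*}
\E\big(e^{r(t+1)^2/2}\mid\cF_t\big)&=e^{r(t)^2/2}\,\frac{\sum_{x\in S}e^{u_x-A_{xx}/2}}{\sum_{x\in S}e^{U_x(t)}}\\
&\leq Ce^{r(t)^2/2-cr(t)}\leq\tfrac12e^{r(t)^2/2}+C'.
\end{align*}
Iteration gives the moment bound. The last claim follows from the Borel--Cantelli lemma. \done

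\noindent{\it Proof of Part 1) of Theorem~\ref{T3}.}
Condition~(\ref{H}) holds. Let $S$ be the set given by Theorem~\ref{T2}. By~(\ref{interlace}) and the assumption, $\lambda_2(S)<\theta<\lambda_1(S)$. Every $p\in\cP_S$ solves $\beta(G_S-\theta I)p=\mu_S\mathbf 1$. So $h^S$ is positive and $\cP_S=\{p^S\}$. The limit $p^S$ is an equilibrium by Theorem~\ref{T1}, and this is condition~(\ref{adm}).

\medskip
\noindent{\it Proof of Part 2) of Theorem~\ref{T3}.}
The matrix $G_S-\theta I$ is invertible and has exactly one positive eigenvalue. Its quadratic form is positive at $h^S$. So the form is negative definite on the orthogonal complement of $h^S$ with respect to the form, which consists of the vectors with zero sum. Hence $S$ is stable and $\cP_S=\{p^S\}$. By Lemma~\ref{Lgauss} and the identity $|Z(t)|=t$, the $S$-process satisfies $Z(t)=tp^S+O(\sqrt{\log t})$ from any start.

Along any path with $Z(t)/t\to p^S$, strictness in~(\ref{adm}) gives $U_y(t)-\max_SU(t)\leq-ct$ for $y\notin S$ and large $t$. By (F3), the growth process follows the $S$-process forever with positive probability. By (F2), on the event $\{Z(t)/t\to p^S\}$ it makes finitely many picks outside $S$. Applying (F3) from each fixed time, we see that the error bound for the $S$-process holds almost surely on this event.

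\medskip
\noindent{\it Proof of Part 3) of Theorem~\ref{T3}.}
There are finitely many numbers $\lambda_2(S)$. For each $S$ and $y\notin S$, the left side of~(\ref{adm}) is a rational function of $\theta$ that vanishes at infinity. It therefore equals $1$ for finitely many $\theta$ only. \done

\subsection{Proof of Theorem~\ref{T4}}

Here $\theta=0$, so Theorem~\ref{T2} applies and gives a stable set $S$. Suppose that $x\sim y$ in $S$ and that a third vertex $z\in S$ is adjacent to neither. The vector $k$ with $k_x=k_y=1$, $k_z=-2$ and zeros elsewhere has $(Ak,k)=2\beta>0$, which contradicts stability. So $S$ induces a complete multipartite graph, with parts $S_1,\dots,S_m$. We have $m\geq2$ because $\mu_S>0$. On $\Delta_S$,
$$
F(p)=\beta\Big(1-\sum_{i=1}^m\Big(\sum_{x\in S_i}p_x\Big)^2\Big).
$$
Hence $\cP_S$ consists of the vectors that give mass $1/m$ to every part.

Let $x$ and $x'$ lie in the same part. Mass can be moved from $x$ to $x'$ within $\cP_S$. So a neutral vertex, like a vertex of $S$, is adjacent to both of them or to neither. By Part~3) of Theorem~\ref{T2}, $U_x(t)-U_{x'}(t)$ is eventually constant. By (F2) the ratio $Z_x(t)/Z_{x'}(t)$ converges. Together with Part~2) of Theorem~\ref{T2}, this gives the convergence of $Z(t)/t$. \done

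\subsection{Proof of Theorem~\ref{T5}}\label{proofT5}

We use the notation of Section~\ref{example}. By irreducibility we may start from a state $X(0)$ with $X_7(0)$ odd. Let $X(t)=X(0)+Z(t)$, where $Z$ is the $V$-process with $u=AX(0)$. By (F3) it is enough to show that almost surely $\sum_te^{U_7(t)-M(t)}<\infty$ and $X(t)/t$ does not converge.

\paragraph{Vertex $7$.}
Lower $A$ by $\beta/3$, fix $q\in\cP_S$ with support $S$, and shift $u$ so that $(u,q)=0$. Then~(\ref{Mpos}) holds. Also $F\leq0$ on $\Delta_V$, so $w(t)\leq Ct$. By~(\ref{wM}) and~(\ref{g}), almost surely $\sum_{s<t}M(s)=O(t)$ and $w(t)=O(t)$. Hence $F(Z(t)/t)\to0$, and all limit points of $X(t)/t$ lie in $\cP_S$. Moreover, there is a set of times $\mathcal T$ of lower density at least $1/2$ on which $M(t)-\min_SU(t)$ is bounded.

By (F2), $\liminf X_4(t)/t>0$, and therefore $\limsup X_1(t)/t<1/3$. It follows that $U_7(t)-U_2(t)\leq-ct$ for large $t$. This gives the required summability.

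\paragraph{Vertex $6$.}
Put $\rho(t)=\max_SU(t)-\min_SU(t)$ and $m_j=e^{3\beta j/4}$. By~(\ref{U6}), if $X_6(t)=j$, then
\begin{equation}\label{hazard}
\frac{e^{-2\rho(t)}}{6m_j}\leq\P(x_t=6\mid\cF_t)\leq\frac{e^{2\rho(t)}}{m_j}.
\end{equation}
Suppose that $t/m_{X_6(t)}\to\infty$ along $\mathcal T$. Then~(\ref{hazard}) and (F2) give $X_6(t)/\log t\to\infty$, which is a contradiction. So almost surely there is an integer $R$ such that, for infinitely many $t$,
\begin{equation}\label{times}
\rho(t)\leq R\qquad\text{and}\qquad t\leq Rm_j,\quad\text{where }j=X_6(t).
\end{equation}

\paragraph{Oscillation.}
Consider the $S$-process started from a state with $X_6=j$ and with the given value of $X_7$. By Lemma~\ref{Lgauss} and~(\ref{ratio}), $Z(t)/t$ converges almost surely to a point $p^{(j)}\in\cP_S$. This point depends only on the parity of $j$, and $p^{(0)}\neq p^{(1)}$. Up to an additive constant, only finitely many vectors of potentials on $S$ have $\rho$ below a given bound. So the convergence in probability is uniform over such starting states. By Lemma~\ref{Lgauss}, $\sup_t\E e^{2\rho(t)}$ is also uniformly bounded over them.

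Say that a time interval $[s,s+m]$ has {\it type $j$} if $(X(s+m)-X(s))/m$ is within $\frac13\dist(p^{(0)},p^{(1)})$ of $p^{(j)}$. Fix $R$. Choose $R'$ such that the $S$-process started with $\rho\leq R$ has $\rho\leq R'$ at any given time with probability at least $0.9$. Let $t$ be a large time satisfying~(\ref{times}), and put $m=\lfloor\delta m_j\rfloor$, where $\delta=\delta(R)$ is small.

Couple the $V$-process from time $t$ with the $S$-process. By~(\ref{hazard}), vertex $6$ is picked in the next $2m$ steps with probability at most $C\delta\leq0.1$. So for each $s\in[t+m,t+2m)$ the following hold together with probability at least $0.7$: the interval $[t,t+m]$ has type $j$, vertex $6$ is not picked in $[t,s)$, and $\rho(s)\leq R'$. Given this, vertex $6$ is picked at time $s$ with probability at least $c/m_j$. After that $\rho$ is still bounded. Provided $\delta$ is small enough, the same coupling shows that $[s+1,s+1+m]$ has type $j+1$ with probability at least $0.8$.

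These events are disjoint for different $s$. Summing over $s$, we see that with conditional probability bounded below, $[t,t+3m]$ contains intervals of length $m$ of both types. Here $m\geq\delta t/(2R)$ by~(\ref{times}). By (F1), this happens for arbitrarily large $t$, almost surely on the event that~(\ref{times}) holds infinitely often. If $X(t)/t$ converged, the averages over all such intervals would tend to its limit, and they could not be of both types. Hence $X(t)/t$ almost surely does not converge. \done

\begin{thebibliography}{9}

\bibitem{BT} M.~Bena\"im and P.~Tarr\`es (2011). Dynamics of vertex-reinforced random walks. {\it Ann. Probab.} {\bf 39}, 2178--2223.

\bibitem{JSV} S.~Janson, V.~Shcherbakov and S.~Volkov (2019). Long term behaviour of a reversible system of interacting random walks. {\it J. Stat. Phys.} {\bf 175}. arXiv:1810.01229.

\bibitem{MS} M.~Menshikov and V.~Shcherbakov (2020). Localisation in a growth model with interaction. Arbitrary graphs. {\it ALEA} {\bf 17}. arXiv:1903.04418.

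\bibitem{MoSh} D.~Monderer and L.~S.~Shapley (1996). Fictitious play property for games with identical interests. {\it J. Econom. Theory} {\bf 68}, 258--265.

\bibitem{MoSt} T.~S.~Motzkin and E.~G.~Straus (1965). Maxima for graphs and a new proof of a theorem of Tur\'an. {\it Canad. J. Math.} {\bf 17}, 533--540.

\bibitem{Sh} V.~Shcherbakov (2023). Probabilistic models motivated by cooperative sequential adsorption. arXiv:2312.13731.

\bibitem{SV} V.~Shcherbakov and S.~Volkov (2015). Long term behaviour of locally interacting birth-and-death processes. {\it J. Stat. Phys.} {\bf 158}. arXiv:1406.0374. Numbering refers to the arXiv version.

\bibitem{Vo} S.~Volkov (2001). Vertex-reinforced random walk on arbitrary graphs. {\it Ann. Probab.} {\bf 29}, 66--91.

\bibitem{Wi} D.~Williams (1991). {\it Probability with Martingales.} Cambridge University Press.

\end{thebibliography}

\end{document}
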